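\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfg}{\mathbf g}
\newcommand{\sr}{\boldsymbol\sigma}
\newcommand{\cw}{\mathcal W}
\newcommand{\oG}{\overline G}
\newcommand{\oT}{\overline T}
\newcommand{\oA}{\overline A}
\newcommand{\ochi}{\overline\chi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of Cai's formula]{A short proof of Cai's formula for unramified Whittaker functions on covering groups}
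\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cai's product formula for unramified Whittaker functions on Brylinski-Deligne covers of a general linear group. The proof rests on the rank one functional equation and works under a weaker hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Local factors of Fourier coefficients of automorphic forms are values of unramified Whittaker functions, and applications to $L$-functions usually require these values in closed form. On a linear group they are supplied by the Casselman-Shalika formula \cite{CS80}. On a covering group, a principal series usually has many Whittaker functionals. Their values on the spherical vector can be written as sums over the Weyl group \cite{CO13,McNamara16} or over Gelfand-Tsetlin patterns \cite{McNamara11}, but even at the identity these sums need not factor.

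They do factor for certain characters that come from theta representations of a Levi subgroup of $\GL_r$. Suzuki \cite{Suzuki97,Suzuki98} found such formulas for Levi subgroups with at most two blocks, Kaplan \cite[Theorem 43]{Kaplan} for a family with blocks of equal size, and Cai \cite[Theorem 8.1]{Cai} for a larger family. Cai's proof draws on a good deal of the theory of covering groups, which suggests a question:
\begin{itemize}
\item Can the product formula be read off from the functional equations attached to the simple reflections?
\end{itemize}

We show that it can. Let $\oG$ be a degree $n$ Brylinski-Deligne cover of $\GL_r(F)$ with quadratic form $Q$, and put $n_Q=n/\gcd(n,Q(\al^\vee))$. Let $M=\GL_{r_1}\times\cdots\times\GL_{r_k}$ be a standard Levi subgroup, and let $\ochi$ be an unramified character that is anti-exceptional on $M$, with parameters $x_{ij}$. The value $\cw_y(0,\ochi)$ of the unramified Whittaker function at the identity and the Gauss sum $g(\bw,0)$ are those of \cite{Cai}; all definitions are recalled below.

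\begin{Thm}[Theorem \ref{thm:main}]
If $r_j\le n_Q$ for all $j$ and $\sum_j(n_Q-r_j)\le n_Q$, then for $\bw\in W(M)$,
\[
\cw_{\bw[0]}(0,\ochi)=g(\bw,0)\prod_{1\le i<j\le k}\ \prod_{l=n_Q-r_j+1}^{r_i}(1-x_{ij}q^{-l}).
\]
\end{Thm}

This contains Cai's theorem (Corollary \ref{cor:cai}). Cai expected the formula to hold as soon as $r_j\le n_Q$ and $r_i+r_j>n_Q$ for all $i,j$ \cite[Remark 8.2(4)]{Cai}. Example \ref{ex:counter} shows that those two conditions are not enough.

The plan for $\bw=\mathrm{id}$ is that of Kaplan and Cai: find the zeros, bound the degree, and compute one coefficient. The saving lies in how the steps are carried out. In \cite{Cai}, the zeros come from the non-genericity of induced theta representations, and the degree and the coefficient come from Gelfand-Tsetlin patterns. General $\bw$ is then reached through an inductive form of the Casselman-Shalika formula and a long evaluation of a local coefficient. Here all of this is replaced by one three-term identity, \eqref{eq:FE}. The zeros follow from the pigeonhole principle, the degree follows from homogeneity, and general $\bw$ takes one substitution. Apart from the structure of the cover, we quote only the continuation of the Jacquet integral and the rank one computation of Kazhdan and Patterson (Theorem \ref{thm:quoted}). No result proved in \cite{Cai} is used.

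The two consequences that we draw from \eqref{eq:FE} have precedents, although we prove both in full. Proposition \ref{prop:support} is a version of the support theorem for $p$-parts of Weyl group multiple Dirichlet series, obtained from similar recurrences in \cite[Theorem 3.2]{CFG08} and \cite{Friedlander17}. Proposition \ref{prop:wheel} is the wheel condition known for polynomial solutions of the quantum Knizhnik-Zamolodchikov equation \cite{Pasquier06,DZ05}. Its appearance here is natural, since the local coefficient matrix is a twisted $R$-matrix \cite{BBB19}.

The paper is arranged as follows. Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:ps} states the quoted results and puts them in coordinates. Sect.~\ref{sec:two} treats the support and the zeros of the Whittaker function. The main result is stated and proved in Sect.~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

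Our conventions are those of \cite{Gao17,Cai}.

\subsection{The covering group}
Let $F$ be a non-Archimedean local field of characteristic $0$, with ring of integers $O_F$, uniformizer $\varpi$ and residue field of order $q$. Let $n$ be prime to $q$, and assume that $F$ contains the $2n$-th roots of unity. We identify $\mu_n$ with a subgroup of $\bc^\times$.

Let $G=\GL_r(F)$, with upper triangular Borel subgroup $B=TU$ and with $K=\GL_r(O_F)$. The cocharacter lattice is $Y=\bz^r$, and the coroot lattice $Y^{sc}$ consists of the vectors with sum zero. The Weyl group $W=S_r$ is generated by the reflections $\sr_i$ in the simple roots $\al_i$.

Let $\oG$ be the degree $n$ cover attached to Brylinski-Deligne data $(D,\eta)$, with quadratic form $Q$ and bilinear form $B_Q$. Since $Y^{sc}$ is a direct summand of $Y$, we may take $\eta$ trivial \cite[Sect.~2.6]{GG18}; this normalization is implicit in \cite{Cai}. The cover splits canonically over $U$, and we fix a splitting over $K$. The two splittings agree on $U\cap K$, whose pro-order is prime to $n$. The standard lifts $\bfs_y\in\oT$ of the elements $\varpi^y$ satisfy
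\[
\bfs_y\bfs_{y'}=\bfs_{y+y'},\qquad w\bfs_yw^{-1}=\bfs_{\bw(y)},\qquad \bfs_{c\al^\vee}=\overline h_\al(\varpi^c),
\]
where $w\in K$ is the standard representative of $\bw\in W$.

From now on we write $m=n_Q$. Put $Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\bz\}$. Weyl invariance gives $B_Q(y,y')=Q(\al^\vee)\sum_i y_iy_i'$ for $y\in Y^{sc}$ and $y'\in Y$. Hence
\begin{equation}\label{eq:lattice}
Y_{Q,n}\cap Y^{sc}=mY^{sc}.
\end{equation}

\subsection{Gauss sums}
Fix a character $\psi$ of $F$ with conductor $O_F$. Haar measures give volume $1$ to $O_F$ and to $U\cap K$. For $c\in\bz$, put
\[
\bfg(c)=\bfg_{\psi^{-1}}(cQ(\al^\vee))=\int_{O_F^\times}(u,\varpi)_n^{cQ(\al^\vee)}\,\psi(\varpi^{-1}u)^{-1}\,du .
\]
These numbers are nonzero. More precisely,
\begin{equation}\label{eq:gauss}
\bfg(c)=-q^{-1}\quad\text{if } m\mid c,\qquad\qquad \bfg(c)\bfg(-c)=q^{-1}\quad\text{if } m\nmid c.
\end{equation}

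\subsection{Actions}
Let $\rho$ be half the sum of the positive coroots, and let $\bw[y]=\bw(y-\rho)+\rho$. Put
\[
\delta=(0,1,\dots,r-1),\qquad \Lambda=\delta+Y^{sc}.
\]
The vector $\delta+\rho$ is fixed by $W$. Thus, for $y\in Y^{sc}$ and $a=y+\delta\in\Lambda$,
\[
\bw[y]+\delta=\bw(a),\qquad \la y-\rho,\al_i\ra=a_i-a_{i+1}.
\]
Cai's Gauss sum is $g(\bw,0)=\prod_{i<j,\ \bw(i)>\bw(j)}\bfg(i-j)$. Equivalently, $g(\mathrm{id},0)=1$ and
\begin{equation}\label{eq:g}
g(\sr_i\bw,0)=\bfg(a_i-a_{i+1})\,g(\bw,0)\qquad\text{if } a=\bw(\delta)\text{ and }a_i<a_{i+1}.
\end{equation}
The condition $a_i<a_{i+1}$ says that $\ell(\sr_i\bw)=\ell(\bw)+1$.

\section{Unramified principal series representations}\label{sec:ps}

\subsection{Whittaker functionals}
Let $\ochi$ be an unramified genuine character of the center $Z(\oT)$, extended to $\oA=Z(\oT)(T\cap K)$ trivially on $T\cap K$. A \emph{parameter} of $\ochi$ is a point $z\in(\bc^\times)^r$ such that
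\[
\ochi(\bfs_{m\nu})=z^\nu:=z_1^{\nu_1}\cdots z_r^{\nu_r}\qquad(\nu\in Y^{sc}).
\]
Every $z$ is a parameter of some $\ochi$, and then $\sr_iz$ is a parameter of ${}^{\sr_i}\ochi$. The number denoted by $\ochi_{ij}$ in \cite{Cai} is $z_i/z_j$.

Let $i(\ochi)=\Ind_{\oA}^{\oT}\ochi$, and let $f_0\in i(\ochi)$ be the function supported on $\oA$ with $f_0(1)=1$. The normalized principal series $I(\ochi)=\Ind_{\overline B}^{\oG}i(\ochi)$ has a unique $K$-fixed vector $\phi_K$ with $\phi_K(1)=f_0$. For $y\in Y$, define a functional $\lambda_y$ on $i(\ochi)$ by
\[
\lambda_y(\bfs_{y'}f_0)=
\begin{cases}\ochi(\bfs_{y'-y})&\text{if }y'-y\in Y_{Q,n},\\ 0&\text{otherwise.}\end{cases}
\]
Let $w_G\in K$ represent the longest element of $W$, and put $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in U$. The Whittaker functional attached to $y$, and its value on $\phi_K$, are
\begin{equation}\label{eq:jacquet}
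\Omega_y^{\ochi}(\phi)=\lambda_y\Big(\int_U\phi(w_Gu)\,\psi(u)^{-1}\,du\Big),\qquad \cw_y(0,\ochi)=\Omega_y^{\ochi}(\phi_K).
\end{equation}

\subsection{Local coefficient matrix}
We use the following two standard facts.

\begin{Thm}\label{thm:quoted}
\begin{enumerate}
\item The integral \eqref{eq:jacquet} converges absolutely when $|z_i/z_{i+1}|<1$ for all $i$, and it continues to all $\ochi$. The value $\cw_y(0,\ochi)$ is a regular function (a Laurent polynomial) on the variety of unramified genuine characters.
\item Put $t=z_i/z_{i+1}$. For $\ochi$ in general position, the intertwining operator $T_i:I(\ochi)\to I({}^{\sr_i}\ochi)$ satisfies $T_i\phi_K=\frac{1-q^{-1}t}{1-t}\,\phi_K$ and
\[
\Omega_y^{{}^{\sr_i}\ochi}\circ T_i=\frac{1-q^{-1}}{1-t}\,t^{\lceil\la y,\al_i\ra/m\rceil}\,\Omega_y^{\ochi}+\bfg(-\la y-\rho,\al_i\ra)\,\Omega_{\sr_i[y]}^{\ochi}.
\]
\end{enumerate}
\end{Thm}

For (1), see \cite[Sect.~2]{CS80} in the linear case, and \cite[Sect.~I.3]{KP84}, \cite{McNamara16,PP17} for covers. Part (2) is \cite[Theorems 12.1 and 13.1]{McNamara16}, which go back to \cite[Lemma I.3.3]{KP84}. We have used the normalization of \cite[Theorem 3.6]{Gao17}, where the Gauss sum is written in terms of $y'=\sr_i[y]$; note that $\la y'-\rho,\al_i\ra=-\la y-\rho,\al_i\ra$.

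\subsection{Unramified Whittaker functions}

\begin{Lem}\label{lem:expansion}
There is a finitely supported function $H:\Lambda\to\bc$, independent of $\ochi$, such that for all $a\in\Lambda$,
\begin{equation}\label{eq:expansion}
\cw_{a-\delta}(0,\ochi)=P_a(z):=\sum_{\nu\in Y^{sc}}H(a+m\nu)\,z^\nu .
\end{equation}
Moreover $H(\delta)=1$, and $H(b)\ne0$ implies $b_1+\cdots+b_p\ge\binom p2$ for all $p$.
\end{Lem}

\begin{proof}
Take the Iwasawa decomposition $w_Gu\in\zeta(u)\,U\bfs_{y(u)}K$, with $\zeta(u)\in\mu_n$ and $y(u)\in Y^{sc}$, and write $y=y(u)$. The largest absolute value of a $p\times p$ minor of the last $p$ rows of $w_Gu$ is $q^{-(y_{r-p+1}+\cdots+y_r)}$. Up to sign and order, these rows are the first $p$ rows of $u$, and their minors include $1$ and the entries $u_{pj}$ with $j>p$. Hence all partial sums $y_1+\cdots+y_p$ are nonnegative, the fibers of $u\mapsto y(u)$ are compact, and $y(u)=0$ exactly when $u\in U\cap K$. With $\delta_B$ the modular character, put
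\[
H(\delta+y)=\delta_B^{1/2}(\varpi^y)\int_{y(u)=y}\zeta(u)\,\psi(u)^{-1}\,du .
\]
The last two assertions follow. In the range of convergence, \eqref{eq:expansion} follows from \eqref{eq:lattice} and the definition of $\lambda_{a-\delta}$. By Theorem \ref{thm:quoted}(1), each of these sums is finite and \eqref{eq:expansion} holds for all $\ochi$. Finally, $mY^{sc}$ has finite index in $Y^{sc}$, so $H$ has finite support.
\end{proof}

Evaluate Theorem \ref{thm:quoted}(2) on $\phi_K$, with $y=a-\delta$. Since $\la y,\al_i\ra=a_i-a_{i+1}+1$, we obtain the identity of Laurent polynomials
\begin{equation}\label{eq:FE}
(1-q^{-1}t)\,P_a(\sr_iz)=(1-q^{-1})\,t^{\kappa}P_a(z)+(1-t)\,\bfg(a_{i+1}-a_i)\,P_{\sr_ia}(z),
\end{equation}
where $t=z_i/z_{i+1}$ and $\kappa=1+\lfloor(a_i-a_{i+1})/m\rfloor$. The rest of the paper uses nothing about the covering group beyond Lemma \ref{lem:expansion} and \eqref{eq:FE}.

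\section{Support and zeros}\label{sec:two}

\subsection{The support}
Let $\Sigma\subset\Lambda$ be the support of $H$.

\begin{Prop}\label{prop:support}
The convex hull of $\Sigma$ is stable under $W$. In particular,
\begin{equation}\label{eq:support}
\sum_{i\in S}b_i\ge\binom{|S|}{2}\qquad\text{for all } b\in\Sigma\text{ and }S\subset\{1,\dots,r\}.
\end{equation}
\end{Prop}

\begin{proof}
Fix $i$ and write $\beta=\al_i^\vee$. Comparing constant terms in \eqref{eq:FE} gives
\[
H(a)-q^{-1}H(a+m\beta)=(1-q^{-1})H(\sr_ia-c\beta)+\bfg(a_{i+1}-a_i)\big(H(\sr_ia)-H(\sr_ia-m\beta)\big),
\]
where $c=m\kappa-(a_i-a_{i+1})>0$. Consider a line parallel to $\beta$ that meets $\Sigma$, and order it in the direction of $\beta$. The reflection $\sr_i$ preserves the line and reverses the order. Let $b^-$ and $b^+$ be the first and last points of $\Sigma$ on it.

If $\sr_ib^+<b^-$, take $a=b^+$: then $H(a)$ is the only nonzero term of the relation, which is absurd. If $\sr_ib^+>b^-$, take $a=\sr_ib^->b^+$: then the term containing $H(\sr_ia)$ is the only nonzero one, which is again absurd. So $\sr_i$ exchanges $b^-$ and $b^+$, and therefore preserves the convex hull of $\Sigma$.

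By Lemma \ref{lem:expansion}, the inequality \eqref{eq:support} holds on the convex hull when $S=\{1,\dots,p\}$. By symmetry it holds for every $S$.
\end{proof}

\subsection{The zeros}
The next lemma is the familiar relation satisfied by Whittaker functions of theta representations \cite[Sect.~I.3]{KP84}.

\begin{Lem}\label{lem:swap}
Suppose that $z_i=qz_{i+1}$. Then for all $a\in\Lambda$,
\begin{equation}\label{eq:swap}
\bfg(a_{i+1}-a_i)\,P_{\sr_ia}(z)=q^{\lfloor(a_i-a_{i+1})/m\rfloor}P_a(z).
\end{equation}
If moreover $a_i\equiv a_{i+1}\pmod m$, then $P_a(z)=0$.
\end{Lem}

\begin{proof}
Putting $t=q$ in \eqref{eq:FE} gives \eqref{eq:swap}. If $a_i-a_{i+1}=mc$, then $\sr_ia=a-mc\al_i^\vee$, so $P_{\sr_ia}(z)=q^cP_a(z)$ by \eqref{eq:expansion}. Now \eqref{eq:swap} reads $-q^{c-1}P_a(z)=q^cP_a(z)$.
\end{proof}

\begin{Prop}\label{prop:wheel}
Suppose that there are indices $i_0<i_1<\cdots<i_m$ with $z_{i_p}=q^{-p}z_{i_0}$ for $0\le p\le m$. Then $P_a(z)=0$ for all $a\in\Lambda$.
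\end{Prop}

\begin{proof}
Assume first that the indices are consecutive. Two of the $m+1$ integers $a_{i_0},\dots,a_{i_m}$ are congruent modulo $m$. By \eqref{eq:swap}, permuting these $m+1$ entries of $a$ multiplies $P_a(z)$ by a nonzero constant. So we may assume that the two congruent entries are adjacent, and then $P_a(z)=0$ by Lemma \ref{lem:swap}.

In general, call the coordinates other than $z_{i_0},\dots,z_{i_m}$ free. By continuity, we may assume that no free coordinate is $q^{\pm1}$ times another coordinate. The point $z$ can be reached from a point of the first kind by adjacent transpositions, each of which moves a free coordinate. At each step the factor $1-q^{-1}t$ in \eqref{eq:FE} is nonzero, so the simultaneous vanishing of all the $P_a$ passes from one point to the next.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Statement}
Let $M=\GL_{r_1}\times\cdots\times\GL_{r_k}$, where $r_1+\cdots+r_k=r$, and let $W(M)$ be its Weyl group. Put $e_j=r_1+\cdots+r_{j-1}$. The $j$-th \emph{block} is the set of indices $e_j+1,\dots,e_j+r_j$. The character $\ochi$ is \emph{anti-exceptional on $M$} if $z_i/z_{i+1}=q$ for every simple root $\al_i$ of $M$. This means that, for some $\xi_1,\dots,\xi_k\in\bc^\times$,
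\begin{equation}\label{eq:special}
z=z(\xi):=(\xi_1,\,q^{-1}\xi_1,\,\dots,\,q^{1-r_1}\xi_1;\ \dots;\ \xi_k,\,q^{-1}\xi_k,\,\dots,\,q^{1-r_k}\xi_k).
\end{equation}
Put $x_{ij}=\ochi_{e_i+1,e_j+1}=\xi_i/\xi_j$, and
\[
f=\prod_{1\le i<j\le k}\ \prod_{l=m-r_j+1}^{r_i}(1-x_{ij}q^{-l}).
\]

\begin{Thm}\label{thm:main}
Let $\ochi$ be anti-exceptional on $M$. Assume that $r_j\le m$ for all $j$ and that $s:=\sum_j(m-r_j)\le m$. Then
\[
\cw_{\bw[0]}(0,\ochi)=g(\bw,0)\,f\qquad\text{for all }\bw\in W(M).
\]
\end{Thm}

\begin{Cor}[{\cite[Theorem 8.1]{Cai}}]\label{cor:cai}
The same formula holds if $r_i\le m$ and $r_i+r_j>m$ for all $i,j$, and if for $1\le i<k$,
\begin{equation}\label{eq:cai}
\left\lfloor\frac{e_{i+1}(r-e_{i+1})}{m}\right\rfloor=(k-i)e_{i+1}+i(r-e_{i+1})-i(k-i)m .
\end{equation}
\end{Cor}

\begin{proof}
Put $A_i=\sum_{j\le i}(m-r_j)$ and $B_i=s-A_i$. Substituting $e_{i+1}=im-A_i$ and $r-e_{i+1}=(k-i)m-B_i$ turns \eqref{eq:cai} into $\lfloor A_iB_i/m\rfloor=0$. If at most one $r_j$ is less than $m$, then $s<m$. Otherwise $A_i,B_i\ge1$ for some $i$, and $s=A_i+B_i\le A_iB_i+1\le m$. In both cases Theorem \ref{thm:main} applies.
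\end{proof}

The theorem is strictly stronger: it covers $m=4$ with blocks $(3,3,3,3)$, where \eqref{eq:cai} fails for $i=2$.

\subsection{Proof of Theorem \ref{thm:main}: the base case}
We show that $P_\delta(z(\xi))=f$.

\smallskip
\emph{Degree.} If $H(\delta+m\nu)\ne0$, then \eqref{eq:support} with $S=\{i\}$ gives $i-1+m\nu_i\ge0$, that is, $\nu_i+\lfloor(i-1)/m\rfloor\ge0$. Also $\sum_i\nu_i=0$. Hence
\[
R(z)=P_\delta(z)\prod_{i=1}^r z_i^{\lfloor(i-1)/m\rfloor}
\]
is a homogeneous polynomial. Since $r=km-s$ with $0\le s\le m$, its degree is
\[
d=\sum_{i=0}^{r-1}\left\lfloor\frac im\right\rfloor=m\binom k2-(k-1)s=\sum_{1\le i<j\le k}(r_i+r_j-m).
\]
Each summand on the right is nonnegative because $s\le m$. So $d$ is exactly the number of factors of $f$.

\smallskip
\emph{Zeros.} Let $i<j$ and $m-r_j<l\le r_i$, so that $l\ge1$. Suppose that $\xi_j=q^{-l}\xi_i$. The first $l$ coordinates of $z(\xi)$ in block $i$, followed by those in block $j$, form a geometric progression of ratio $q^{-1}$ and length $l+r_j>m$. Thus $R(z(\xi))=0$ by Proposition \ref{prop:wheel}.

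It follows that $R(z(\xi))$ is divisible by the $d$ pairwise non-proportional linear forms $\xi_j-q^{-l}\xi_i$. Being homogeneous of degree $d$, it is a constant multiple of their product. Therefore
\begin{equation}\label{eq:almost}
P_\delta(z(\xi))=C\mu f,
\end{equation}
where $C\in\bc$ and $\mu$ is a Laurent monomial in $x_{12},\dots,x_{k-1,k}$.

\smallskip
\emph{Constant term.} Let $H(\delta+m\nu)\ne0$. Then $z^\nu=\prod_{p<r}(z_p/z_{p+1})^{\nu_1+\cdots+\nu_p}$, and the exponents are nonnegative by Lemma \ref{lem:expansion}. Under \eqref{eq:special}, the ratio $z_p/z_{p+1}$ becomes $q^{1-r_j}x_{j,j+1}$ if $p=e_{j+1}$, and $q$ otherwise. So $P_\delta(z(\xi))$ is a polynomial in $x_{12},\dots,x_{k-1,k}$, and $\nu$ contributes to its constant term only if $\nu_1+\cdots+\nu_{e_j}=0$ for all $j$.

For such a $\nu$ and for $i$ in block $j$, apply \eqref{eq:support} to $S=\{1,\dots,e_j\}\cup\{i\}$. It gives $i-1+m\nu_i\ge e_j$, so $m\nu_i\ge1-r_j>-m$. Thus every $\nu_i$ is nonnegative, which forces $\nu=0$. The constant term is therefore $H(\delta)=1$. As $f$ is also a polynomial in $x_{12},\dots,x_{k-1,k}$ with constant term $1$, we must have $C\mu=1$ in \eqref{eq:almost}.

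\subsection{Proof of Theorem \ref{thm:main}: the general case}
Let $z=z(\xi)$. Suppose that $\bw,\sr_i\in W(M)$ and $\ell(\sr_i\bw)=\ell(\bw)+1$, and put $a=\bw(\delta)$. The entries $a_i<a_{i+1}$ come from a single block of $\delta$, so $0<a_{i+1}-a_i<m$. By \eqref{eq:swap} and \eqref{eq:gauss},
\[
P_{\sr_ia}(z)=q^{-1}\bfg(a_{i+1}-a_i)^{-1}P_a(z)=\bfg(a_i-a_{i+1})\,P_a(z).
\]
This is the recursion \eqref{eq:g}. By induction on the length,
\[
\cw_{\bw[0]}(0,\ochi)=P_{\bw(\delta)}(z)=g(\bw,0)\,P_\delta(z)=g(\bw,0)\,f .
\]
This proves the theorem. \qed

\subsection{An example}
The following example, which is not needed for the proof, shows that the hypothesis $s\le m$ cannot simply be dropped.

\begin{Ex}\label{ex:counter}
Take $m=3$ and blocks $(2,2,2,2)$. Then $r_j\le m$ and $r_i+r_j>m$, but $s=4$. The product $f=\prod_{i<j}(1-q^{-2}\xi_i/\xi_j)$ has degree $3$ in $\xi_1$. We claim that $\xi_1^4\xi_4^{-4}$ occurs in $P_\delta(z(\xi))$.

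The terms that contribute to this monomial come from the points $b\in\Sigma$ that satisfy $b\equiv\delta\pmod 3$ and have block sums $(13,5,9,1)$. Apply \eqref{eq:support} to the blocks in the order $4,2,3,1$, taking for $S$ the blocks already treated together with one further index. This shows that the entries of $b$ in these blocks are at least $0,2,4,6$ respectively. The congruences and the block sums then force $b=(6,7,2,3,4,5,0,1)$.

By Lemma \ref{lem:expansion}, $\delta$ is a vertex of the convex hull of $\Sigma$. By Proposition \ref{prop:support}, so is its permutation $b$, and hence $H(b)\ne0$. This proves the claim, and so $\cw_0(0,\ochi)\ne f$ for general $\xi$.
\end{Ex}

\begin{thebibliography}{McN16}

\bibitem[BBB19]{BBB19} B.~Brubaker, V.~Buciumas and D.~Bump, \emph{A Yang-Baxter equation for metaplectic ice}, Commun. Number Theory Phys. \textbf{13} (2019), 101--148.

\bibitem[Cai]{Cai} Y.~Cai, \emph{Unramified Whittaker functions for certain Brylinski-Deligne covering groups}, Forum Math. \textbf{32} (2020); arXiv:1904.12594. Numbering refers to the arXiv version of April 2019.

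\bibitem[CS80]{CS80} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups. II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[CFG08]{CFG08} G.~Chinta, S.~Friedberg and P.~E.~Gunnells, \emph{On the $p$-parts of quadratic Weyl group multiple Dirichlet series}, J. Reine Angew. Math. \textbf{623} (2008), 1--23.

\bibitem[CO13]{CO13} G.~Chinta and O.~Offen, \emph{A metaplectic Casselman-Shalika formula for $\GL_r$}, Amer. J. Math. \textbf{135} (2013), 403--441.

\bibitem[DZ05]{DZ05} P.~Di Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik-Zamolodchikov equation, generalized Razumov-Stroganov sum rules and extended Joseph polynomials}, J. Phys. A \textbf{38} (2005), L815--L822.

\bibitem[Fri17]{Friedlander17} H.~Friedlander, \emph{On the $p$-parts of Weyl group multiple Dirichlet series}, Acta Arith. \textbf{179} (2017), 301--317.

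\bibitem[GG18]{GG18} W.~T.~Gan and F.~Gao, \emph{The Langlands-Weissman program for Brylinski-Deligne extensions}, Ast\'erisque \textbf{398} (2018), 187--275.

\bibitem[Gao17]{Gao17} F.~Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. \textbf{290} (2017), 333--379.

\bibitem[Kap]{Kaplan} E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880. Numbering as cited in \cite{Cai}.

\bibitem[KP84]{KP84} D.~A.~Kazhdan and S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 35--142.

\bibitem[McN11]{McNamara11} P.~J.~McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. \textbf{156} (2011), 1--31.

\bibitem[McN16]{McNamara16} P.~J.~McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2913--2937.

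\bibitem[Pas06]{Pasquier06} V.~Pasquier, \emph{Quantum incompressibility and Razumov Stroganov type conjectures}, Ann. Henri Poincar\'e \textbf{7} (2006), 397--421.

\bibitem[PP17]{PP17} M.~M.~Patnaik and A.~Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, Adv. Math. \textbf{313} (2017), 875--914.

\bibitem[Suz97]{Suzuki97} T.~Suzuki, \emph{Metaplectic Eisenstein series and the Bump-Hoffstein conjecture}, Duke Math. J. \textbf{90} (1997), 577--630.

\bibitem[Suz98]{Suzuki98} T.~Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. \textbf{120} (1998), 723--755.

\end{thebibliography}

\end{document}
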